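# A short proof of the viscosity characterization of optimal dividends and investment in the Sparre Andersen model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bai, Ma and Xing proved that the value function of the dividend–investment problem with renewal claims is the unique constrained viscosity solution of its Hamilton–Jacobi–Bellman equation. We give a short, self-contained proof. It rests on one elementary lemma: an interior viscosity supersolution that is nondecreasing in the surplus is a uniform limit of smooth approximate supersolutions, valid up to the lateral boundary. Comparison then follows from the definition of a subsolution. Dynamic programming and the subsolution property follow from Itô's formula.

## 1. Previous work and what is new

The theorem below is due to Bai, Ma and Xing [1, Theorems 7.6 and 8.2]; we use the numbering of the arXiv version. Their proof has four stages.

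1. Continuity is proved by penalizing ruin, using dynamic programming for the penalized problem, and estimating exit times (§§3–5).
2. Both halves of the dynamic programming principle are proved, first at fixed times and then at stopping times (§6).
3. The viscosity inequalities are deduced (§7).
4. Comparison is proved by doubling variables and applying the Crandall–Ishii lemma, once for interior maxima and once for boundary maxima (§8).

I know of no other proof. The sequel [2] quotes the theorem, and [3, 4] treat variants of the problem. Miao [5, §3] obtains continuity and dynamic programming by a first-claim recursion, in a model without investment where the surplus is deterministic between claims. The stochastic Perron method [6, 7] bypasses dynamic programming, but needs a comparison theorem as input.

**What is new is the proof.** It uses no penalized control problem, conditioning of general strategies, doubling of variables, or semijets. It also avoids the Crandall–Ishii lemma and the theorems of Alexandrov and Jensen behind it. The only tools are calculus, Itô's formula, optional sampling, and two basic facts about renewal processes stated below. The proof also shows that piecewise constant strategies suffice. It does not need the assumptions $\mu=r$, $M\ge p$ and $\lambda>0$ of [1].

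Several ideas are borrowed. Mollifying shifted supersolutions is Krylov's method [8], and Bouchard and Nutz [9] used it to derive dynamic programming. Shifting inward under a state constraint goes back to Soner [10]. Lemma 3 is related to the equivalence of viscosity and distributional solutions (see Ishii [11]); we prove it directly with a resolvent. The time-shift and waiting inequalities reproved in Lemma 1 appear in [1, Propositions 3.3 and 3.4]. No result of these papers is assumed.

## 2. The theorem

### The model

Fix $p,c,M,T>0$, $r,\sigma\ge0$ and $\mu\in\mathbb R$. Claim sizes are nonnegative, and their distribution function $G$ is continuous on $[0,\infty)$. Waiting times have distribution function $F$, with $F(T)<1$, density $f$, and intensity $\lambda=f/(1-F)$.

We take $\lambda$ continuous on $[0,T]$, with maximum $\Lambda$. This is not listed in [1, Assumption 2.1], but it is used in [1, §§7–8], where the Hamiltonian is treated as continuous. The Appendix shows that it cannot simply be dropped.

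The state $z=(s,x,w)$ records the time, the surplus, and the time since the last claim. Put
$$D=\{(s,x,w):0\le w\le s\le T,\ x\ge0\},\qquad D^*=D\cap\{s<T\},$$
and let $D^\circ$ be the interior of $D$. The variable $t$ will denote time elapsed since $s$.

The *noise* $(B,N,Q)$ consists of a Brownian motion, the number of claims, and their total size. Under $\mathbb P_w$ the first waiting time has density
$$f_w(t)=f(w+t)/(1-F(w)),$$
and the later ones have density $f$. The waiting times, the claim sizes and $B$ are independent. Let $W_t=w+t$ before the first claim, and afterwards let $W_t$ be the time since the last claim. The filtration $(\mathcal F_t)$ is the usual augmentation of that of the noise. It may also contain independent initial information, such as the history before time $s$.

We use two standard facts:

* Given $\mathcal F_h$, the increments of the noise after a fixed time $h$ have law $\mathbb P_{W_h}$.
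* The point process of claim times and sizes has compensator $\lambda(W_{t-})\,dt\,dG$.

A *strategy* is a progressively measurable process $\pi=(\gamma,a)$ with values in $[0,1]\times[0,M]$. The surplus solves
$$dX_t=\big(p+rX_t+(\mu-r)\gamma_tX_t-a_t\big)dt+\sigma\gamma_tX_t\,dB_t-dQ_t,\qquad X_0=x.$$
Set
$$Z_t=(s+t,X_t,W_t),\qquad \tau=\inf\{t\ge0:X_t<0\},\qquad \Pi_t=\int_0^{t\wedge\tau}e^{-cu}a_u\,du,$$
$$J(z;\pi)=\mathbb E_w\Pi_{T-s},\qquad V(z)=\sup_\pi J(z;\pi).$$

Call $\pi$ *simple* if there are deterministic times $0=t_0<\dots<t_n<t_{n+1}=\infty$ such that, on each $[t_k,t_{k+1})$, $\pi$ is constant and equals a Borel function of the noise on $[0,t_k]$. Simple strategies are càdlàg. They are predictable, because almost surely no claim occurs at any $t_k$. So they are admissible in the sense of [1], and part (a) below shows that our $V$ is the value function of [1].

### The equation

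A *test function* is a continuous $\varphi:D\to\mathbb R$ whose derivatives $\varphi_s,\varphi_w,\varphi_x,\varphi_{xx}$ exist in $D^\circ$ and extend continuously to $D$. For $\alpha=(\gamma,a)\in[0,1]\times[0,M]$ define
$$A^\alpha\varphi=\varphi_s+\varphi_w+\big(p+rx+(\mu-r)\gamma x-a\big)\varphi_x+\tfrac12(\sigma\gamma x)^2\varphi_{xx}+a+R\varphi,$$
$$R\varphi(s,x,w)=\lambda(w)\int_{[0,x]}\varphi(s,x-\xi,0)\,dG(\xi)-(c+\lambda(w))\,\varphi(s,x,w).$$
Put $A\varphi=\max_\alpha A^\alpha\varphi$. The HJB equation is $AV=0$, with $V=0$ at $s=T$.

We say that $\varphi$ *touches $u$ from above at $z$* if $\varphi\ge u$ on $D$ and $\varphi(z)=u(z)$. Touching from below is defined likewise. As in [1, Definitions 7.2 and 8.1], a continuous function $u$ on $D$ is:

* a *subsolution* if $u\le0$ at $s=T$, and $A\varphi(z)\ge0$ whenever a test function $\varphi$ touches $u$ from above at $z\in D^*$;
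* a *supersolution* if $u\ge0$ at $s=T$, and $A\varphi(z)\le0$ whenever a test function $\varphi$ touches $u$ from below at $z\in D^\circ$;
* a *constrained viscosity solution* if it is both;
* of *class (L)* if it is nonnegative, uniformly continuous, nondecreasing in $x$, and tends to $\ell(s):=\frac Mc(1-e^{-c(T-s)})$ as $x\to\infty$.

A function of class (L) lies between $0$ and $\ell$, so it vanishes at $s=T$. When a function on $D$ is evaluated at $Z_t\notin D$, its value is taken to be $0$.

**Theorem.**

**(a)** *$V$ is of class (L), and equals the supremum of $J$ over simple strategies.*

**(b)** *For every $z\in D$ and every stopping time $\theta\le T-s$,*
$$V(z)=\sup_\pi\mathbb E_w\big[\Pi_\theta+e^{-c(\theta\wedge\tau)}V(Z_{\theta\wedge\tau})\big].$$

**(c)** *$V$ is a constrained viscosity solution.*

**(d)** *If $u$ is a subsolution and $v$ is a supersolution, both of class (L), then $u\le v$ on $D$.*

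*In particular, $V$ is the unique constrained viscosity solution of class (L).*

### Preliminaries

Write $\|\cdot\|$ for the supremum norm and put $C_0=c+2\Lambda$. Then
$$\|R\varphi\|\le C_0\|\varphi\|,\qquad A(\varphi+k)\le A\varphi-ck\quad\text{for constants }k\ge0.\tag{1}$$
Since $\lambda$ and $G$ are uniformly continuous, $R$ preserves continuity, and it preserves uniform continuity of bounded functions. In particular, $A^\alpha\varphi$ and $A\varphi$ are continuous for every test function $\varphi$.

Put
$$Y^\varphi_t=\Pi_t+e^{-c(t\wedge\tau)}\varphi(Z_{t\wedge\tau}).$$
For a test function $\varphi$, Itô's formula shows that
$$Y^\varphi_t-\int_0^{t\wedge\tau}e^{-cu}A^{\pi_u}\varphi(Z_u)\,du\quad\text{is a local martingale on }[0,T-s).\tag{2}$$
To justify this on the boundary of $D$, apply the formula to mollified inward translates of $\varphi$. These converge to $\varphi$, together with the four derivatives, uniformly on compact subsets of $D^*$.

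## 3. Simple strategies give a supersolution

Let $U(z)$ be the supremum of $J(z;\pi)$ over simple strategies. We will see in §6 that $U=V$.

The surplus equation is linear, with solution
$$X_t=\mathcal E_t\Big(x+\int_0^t\mathcal E_u^{-1}\big[(p-a_u)\,du-dQ_u\big]\Big),\tag{3}$$
where
$$\mathcal E_t=\exp\Big(\int_0^t\big(r+(\mu-r)\gamma_u-\tfrac12\sigma^2\gamma_u^2\big)du+\int_0^t\sigma\gamma_u\,dB_u\Big).$$
For simple $\pi$ the stochastic integral is a finite sum. So $\Pi_t$ is a Borel function of $x$ and the noise. It does not involve $s$ or $w$, and it is nondecreasing in $x$. Hence $J(\cdot\,;\pi)$ and $U$ are nondecreasing in $x$.

Let $0<h\le T-s$. Use a constant control $\alpha$ on $[0,h)$. Then apply one of finitely many simple strategies $\pi^k$ to the increments of the noise after $h$, where the index $k$ is a Borel function of $Z_h$. The resulting strategy is simple, so
$$U(z)\ge\mathbb E_w\big[\Pi_h+e^{-ch}J(Z_h;\pi^k)\mathbf 1_{\{h<\tau\}}\big].\tag{4}$$
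Here $\Pi$, $Z$ and $\tau$ are those of the constant control $\alpha$.

**Lemma 1.** *$U$ is of class (L).*

*Proof.* Clearly $0\le U\le\ell$. For the constant control $(0,M)$ and a fixed noise path, (3) gives $\tau>T$ when $x$ is large. Hence $U\to\ell(s)$ as $x\to\infty$. It remains to find a uniform modulus of continuity in each variable.

*In $s$.* Shortening the horizon by $h$ loses between $0$ and $Mh$ in dividends. So
$$0\le U(s,x,w)-U(s+h,x,w)\le Mh.\tag{5}$$

*In $w$.* Changing $w$ changes only the density of the first waiting time, and $0\le\Pi\le M/c$. So for simple $\pi$ and $|w-w'|\le h$,
$$|J(s,x,w;\pi)-J(s,x,w';\pi)|\le m(h):=\frac Mc\sup_{\substack{w_1,w_2\in[0,T]\\|w_1-w_2|\le h}}\|f_{w_1}-f_{w_2}\|_{L^1}.\tag{6}$$
The same bound follows for $U$. Translation is continuous in $L^1$ and $F(T)<1$, so $m(h)\to0$ as $h\to0$.

*In $x$.* Use the control $(0,0)$ for a time $h\le T-s$. With probability at least $e^{-\Lambda h}$ no claim occurs, and then $X_h\ge x+ph$ and $W_h=w+h$. Thus (4), with a single arbitrary continuation strategy, gives
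$$U(s,x,w)\ge e^{-(c+\Lambda)h}\,U(s+h,x+ph,w+h).$$
Together with (5) and (6), this yields
$$0\le U(s,x+ph,w)-U(s,x,w)\le\tfrac Mc\big(e^{(c+\Lambda)h}-1\big)+Mh+m(h).$$
This also holds for $h>T-s$, since then $U(s,\cdot,\cdot)\le Mh$. ∎

**Lemma 2.** *$U$ is a supersolution.*

*Proof.* Fix $z\in D^\circ$, a constant control $\alpha$, and $0<h<T-s$. We first show that
$$U(z)\ge\mathbb E_w\big[\Pi_h+e^{-ch}U(Z_h)\mathbf 1_{\{h<\tau\}}\big].\tag{7}$$

Let $\varepsilon>0$. Partition $[0,s+h]$ into finitely many intervals of length at most $\delta$, where $m(\delta)\le\varepsilon$, with left endpoints $w_j$. The functions $U(s+h,\cdot,w_j)$ are bounded, continuous and monotone. So we can partition $[0,\infty)$ into finitely many intervals, with left endpoints $x_i$, on which each of them varies by at most $\varepsilon$.

Choose a simple strategy $\pi^{ij}$ that is $\varepsilon$-optimal for $U(s+h,x_i,w_j)$. For $(x',w')$ in cell $(i,j)$, monotonicity and (6) give
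$$J(s+h,x',w';\pi^{ij})\ge U(s+h,x_i,w_j)-2\varepsilon\ge U(s+h,x',w')-4\varepsilon.$$
Insert this in (4) and let $\varepsilon\to0$ to get (7).

Now let $\varphi$ touch $U$ from below at $z$, and let $0<\delta<x$. Choose $\chi\in C_c^\infty(0,\infty)$ with $0\le\chi\le1$ and $\chi=1$ on $[\delta,x+1]$. Put $\psi=\chi\varphi$, with $\chi$ a function of the surplus variable. Since $U\ge0$, the function $\psi$ still touches $U$ from below at $z$. Moreover $\psi$ and $A^\alpha\psi$ are bounded, and $\psi(Z_\tau)=0$ on $\{\tau\le h\}$ because $X_\tau\le0$. So (7) and (2) give
$$0\ge\mathbb E_wY_h^\psi-\psi(z)=\mathbb E_w\int_0^{h\wedge\tau}e^{-ct}A^\alpha\psi(Z_t)\,dt.$$
Divide by $h$ and let $h\to0$. As $\tau>0$ almost surely, bounded convergence gives $A^\alpha\psi(z)\le0$.

At $z$, the cutoff affects only the integral in $R$, and changes it by $O(G(x)-G(x-\delta))$. Letting $\delta\to0$ gives $A^\alpha\varphi(z)\le0$. This holds for every $\alpha$. ∎

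## 4. The smoothing lemma

A richer insurer can hold the same amount of stock and pay the same dividends as a poorer one, and earns at least as much interest. This lets us freeze the coefficients at a point, provided we average only over states with larger surplus.

**Lemma 3.** *Let $v$ be a supersolution of class (L), and let $\varepsilon>0$. There is $\varphi\in C^\infty(\mathbb R^3)$ such that*
$$|\varphi-v|\le\varepsilon\ \text{ on }D,\qquad A\varphi\le\varepsilon\ \text{ on }D\cap\{s\le T-\varepsilon\}.$$

*Proof.* Extend $v$ to a bounded, uniformly continuous function on $\mathbb R^3$ by composing it with the nearest-point projection onto the convex set $D$. Put $\varepsilon'=\varepsilon/(1+C_0)$. Choose $\delta\in(0,\varepsilon]$ so that $v$ (on $\mathbb R^3$) and $Rv$ (on $D$) vary by at most $\varepsilon'$ over distances at most $2\delta$. Let
$$O=\{\zeta\in\mathbb R^3:\ 0<\zeta_3<\zeta_1<\delta,\ \ 0<\zeta_2<\delta\}.$$
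Take a smooth probability density $\rho$ with compact support $S\subset O$, and define
$$\varphi(z)=\int v(z+\zeta)\rho(\zeta)\,d\zeta.$$
Then $\varphi$ is smooth and $\|\varphi-v\|\le\varepsilon'$.

Fix $z=(s,x,w)\in D$ with $s\le T-\varepsilon$, and fix $\alpha=(\gamma,a)$. Note that $z+O\subset D^\circ$, even if $z$ is a boundary point. Define the **constant-coefficient** operator
$$\mathcal L=\partial_s+\partial_w+b\,\partial_x+\tfrac12\nu^2\partial_{xx},\qquad b=p+rx+(\mu-r)\gamma x-a,\quad\nu=\sigma\gamma x.$$
It suffices to prove
$$\mathcal L\varphi(z)\le\kappa:=\varepsilon'-a-Rv(z),\tag{8}$$
because then $A^\alpha\varphi(z)\le\varepsilon'+R(\varphi-v)(z)\le\varepsilon$. Below, $C_b^\infty$ denotes the smooth functions on $\mathbb R^3$ that are bounded together with all their derivatives.

*Step 1. If $\psi\in C_b^\infty$ touches $v$ from below at $y\in z+O$, then*
$$\mathcal L\psi(y)\le\kappa+C_0\|\psi-v\|.\tag{9}$$

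The surplus coordinate $x'$ of $y$ exceeds $x$, so $\alpha'=(\gamma x/x',a)$ is an allowed control. Also $\psi_x(y)\ge0$, since $v$ is nondecreasing in the surplus. The supersolution property gives
$$0\ge A^{\alpha'}\psi(y)=\mathcal L\psi(y)+r(x'-x)\psi_x(y)+a+R\psi(y).$$
The second term on the right is nonnegative, and $R\psi(y)\ge Rv(z)-\varepsilon'-C_0\|\psi-v\|$. This proves (9).

*Step 2. For every $\eta>0$ there is $q\in C_b^\infty$ with $\|q-v\|\le2\eta$ and $\mathcal Lq\le\kappa+C\eta$ on $z+S$, where $C$ does not depend on $\eta$.*

The operator $\mathcal L$ generates the process $(t,bt+\nu B_t,t)$. Its normalized resolvent is
$$K_\beta g(y)=\int_0^\infty\beta e^{-\beta t}\,\mathbb E\,g\big(y+(t,bt+\nu B_t,t)\big)\,dt.$$
We have $\|K_\beta g\|\le\|g\|$. By uniform continuity, $K_\beta v\to v$ uniformly as $\beta\to\infty$. If $g\in C_b^\infty$, then $K_\beta g\in C_b^\infty$, and integration by parts in $t$ gives $\mathcal LK_\beta g=\beta(K_\beta g-g)$.

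Choose $\beta\ge1$ with $\|K_\beta v-v\|\le\eta$, and then $g\in C_b^\infty$ with $\|g-v\|\le\eta/\beta$. The function $q=K_\beta g$ satisfies
$$\|q-v\|\le2\eta,\qquad\|\mathcal Lq-\beta(q-v)\|\le\eta.\tag{10}$$

Fix $\chi\in C_c^\infty(z+O)$, independent of $\eta$, with $0\le\chi\le1$ and $\chi=1$ on $z+S$. The function $q-v+5\eta\chi$ is at least $3\eta$ on $z+S$ and at most $2\eta$ off the support of $\chi$. So it attains its global maximum $k\in[3\eta,7\eta]$ at some $y\in z+O$. Then $\psi=q+5\eta\chi-k$ touches $v$ from below at $y$, and $\|\psi-v\|\le9\eta$. By (9),
$$\mathcal Lq(y)\le\kappa+\big(9C_0+5\|\mathcal L\chi\|\big)\eta.$$
On $z+S$ we have $\chi=1\ge\chi(y)$, so maximality gives $q-v\le(q-v)(y)$ there. By (10), $\mathcal Lq\le\mathcal Lq(y)+2\eta$ on $z+S$. This proves Step 2.

*Step 3.* Put $\varphi_\eta=\int q(\cdot+\zeta)\rho(\zeta)\,d\zeta$. Since $\mathcal L$ has constant coefficients,
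$$\mathcal L\varphi_\eta(z)=\int\mathcal Lq(z+\zeta)\rho(\zeta)\,d\zeta\le\kappa+C\eta.$$
As $\eta\to0$, we have $q\to v$ uniformly. Moving the derivatives onto $\rho$ shows that $\mathcal L\varphi_\eta(z)\to\mathcal L\varphi(z)$. This proves (8). ∎

## 5. Comparison: proof of (d)

Suppose $k_0=\sup_D(u-v)>0$. By Dini's theorem, $v\to\ell(s)$ as $x\to\infty$, uniformly in $(s,w)$. Since $u\le\ell$, the set $\Gamma=\{u-v\ge k_0/2\}$ is compact. It does not meet $\{s=T\}$.

Take $\varepsilon<k_0/4$ so small that $\Gamma\subset\{s\le T-\varepsilon\}$ and $\varepsilon<c(k_0-\varepsilon)$. Let $\varphi$ be given by Lemma 3. Off $\Gamma$ we have $u-\varphi<k_0/2+\varepsilon<k_0-\varepsilon$. So $u-\varphi$ attains its maximum $k\ge k_0-\varepsilon$ over $D$ at some $z\in\Gamma$.

Thus $\varphi+k$ touches $u$ from above at $z\in D^*$. By the subsolution property and (1),
$$0\le A(\varphi+k)(z)\le\varepsilon-ck<0,$$
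a contradiction. ∎

## 6. Dynamic programming: proof of (a) and (b)

Both $U$ and $V$ vanish at $s=T$. So fix $z\in D^*$ and any strategy $\pi$, simple or not.

By Lemmas 1 and 2, we may apply Lemma 3 to $v=U$. For the resulting $\varphi$, (2) shows that $Y_t^\varphi-\varepsilon t$ is a local supermartingale on $[0,T-s-\varepsilon]$. It is bounded, so it is a supermartingale. Since $|Y^\varphi-Y^U|\le\varepsilon$, letting $\varepsilon\to0$ shows that $Y^U$ is a supermartingale on $[0,T-s)$. This extends to $[0,T-s]$, because $Y^U$ is bounded and càdlàg, and almost surely has no jump at $T-s$.

Let $\theta\le T-s$ be a stopping time. On $\{\theta\ge\tau\}$ we have $\Pi_{T-s}=\Pi_\theta$. On $\{\theta<\tau\}\in\mathcal F_\theta$ we use $\Pi_{T-s}\le Y^U_{T-s}$. Optional sampling and $U\ge0$ then give
$$J(z;\pi)\le\mathbb E_w\big[\Pi_\theta+e^{-c\theta}U(Z_\theta)\mathbf 1_{\{\theta<\tau\}}\big]\le\mathbb E_wY^U_\theta\le U(z).\tag{11}$$

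Take the supremum over $\pi$. Since $U\le V$, all the inequalities become equalities. Hence $V=U$, which with Lemma 1 proves (a). Also $V(z)=\sup_\pi\mathbb E_wY_\theta^V$, which is (b). ∎

## 7. The subsolution property: proof of (c)

By Lemma 2, $V=U$ is a supersolution. Suppose that a test function $\varphi$ touches $V$ from above at $z\in D^*$ and that $A\varphi(z)<0$. For small $\varepsilon>0$, the function $\psi=\varphi+\varepsilon|\cdot-z|^2$ still satisfies $A\psi(z)<0$.

We have $\psi(z)=V(z)>0$, because the constant control $(0,p\wedge M)$ pays dividends at least until the first claim or the horizon. So we can choose $\delta\in(0,T-s)$ and $\eta\in(0,\varepsilon\delta^2]$ such that
$$A\psi\le0\quad\text{and}\quad\psi\ge\eta\qquad\text{on }\mathcal N=\{y\in D:|y-z|\le\delta\}.$$

Given any strategy $\pi$, let $\theta=\inf\{t\ge0:|Z_t-z|\ge\delta\}$. Then $\theta\le\delta$, and $Z_t\in\mathcal N$ for $t<\theta\wedge\tau$. The surplus only jumps down, so the process in (2), stopped at $\theta$, is bounded. Hence $\mathbb E_wY_\theta^\psi\le\psi(z)=V(z)$. Combining this with the first inequality in (11) gives
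$$J(z;\pi)\le V(z)-\mathbb E_w\big[e^{-c(\theta\wedge\tau)}\Delta\big],\qquad\Delta=\psi(Z_{\theta\wedge\tau})-V(Z_\theta)\mathbf 1_{\{\theta<\tau\}}.$$
Here $\Delta\ge0$, since $\psi\ge V\ge0$.

With probability at least $e^{-\Lambda\delta}$ there is no claim in $[0,\delta]$. On that event $Z$ is continuous on $[0,\delta]$, and there are two cases:

* If $\theta<\tau$, then $|Z_\theta-z|=\delta$, so $\Delta\ge\varepsilon\delta^2\ge\eta$.
* If $\tau\le\theta$, then $Z_\tau\in\mathcal N$, so $\Delta=\psi(Z_\tau)\ge\eta$.

Therefore $J(z;\pi)\le V(z)-\eta e^{-(c+\Lambda)\delta}$ for every $\pi$. This contradicts the definition of $V$. So $V$ is a subsolution, and the Theorem is proved. ∎

## Appendix. The continuity of $\lambda$

The proof above does not use these two remarks. They relate our hypotheses to the literal wording of [1, Assumption 2.1].

**Part (c) fails for arbitrary intensities.** Take any model as in §2 with $G(0)=0$. Write $R\varphi=\lambda(w)I\varphi-c\varphi$, where $I\varphi=\int_{[0,x]}\varphi(s,x-\xi,0)\,dG(\xi)-\varphi$. At points with $x=0$ and $s<T$ we have $IV=-V<0$. So $IV<0$ on some closed ball in $D^\circ$.

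Let $\chi\ge0$ be a smooth bump of height $1$ supported in this ball, and let $g$ be smooth with $\|g-V\|\le\eta$. Then $V-g+3\eta\chi$ attains its maximum $k$ at a point $z=(s,x,w)$ of the ball. The function $\psi=g-3\eta\chi+k$ touches $V$ from above at $z$, and $\|\psi-V\|\le5\eta$. Hence $I\psi(z)<0$ if $\eta$ is small.

Now increase $f$, and hence $\lambda$, at the single point $w$. This changes neither $F$ nor $V$, but a large enough increase makes $A\psi(z)<0$.

**Parts (a) and (b) hold for every density $f$ with $F(T)<1$.** Take continuous, strictly positive densities $f^n\to f$ in $L^1$. On $[0,T]$, the law $\mathbb P_w$ of the noise is absolutely continuous with respect to the corresponding law $\mathbb P_w^n$. Coupling the first $k+1$ waiting times bounds their total variation distance by
$$\|f^n_w-f_w\|_{L^1}+k\|f^n-f\|_{L^1}+F^{*k}(T).$$
Letting $n\to\infty$ and then $k\to\infty$ shows that the distance tends to $0$, uniformly in $w\in[0,T]$.

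Strategies and stopping times have versions in the uncompleted right-continuous filtration, so they can be used under both laws. By absolute continuity, the surplus constructed under $\mathbb P^n_w$ also serves under $\mathbb P_w$. All payoffs are bounded. Hence the value functions converge uniformly, and the expectations in (b) converge uniformly in $\pi$. So (a) and (b) pass to the limit.
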